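\documentclass[11pt]{article}
\usepackage[text={6.5in,8.4in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\law}{\xrightarrow{\mathcal{L}}}

\begin{document}
\title{A short proof of the limit theorems for the least squares estimator of the fractional Ornstein--Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Nualart and Zhou found the limit law of the least squares estimator of the drift of a fractional Ornstein--Uhlenbeck process for every Hurst parameter $H\in(0,1)$. It is Gaussian for $H\le 3/4$ and of Rosenblatt type for $H>3/4$. We give a short, self-contained proof that treats all $H$ by one argument. A rescaled covariance function converges in $L^1$ in every regime, and the limit law is read off from this convergence and from the limit of its $L^2$ norm. The proof uses no fourth moment theorem, no ergodic theorem and no earlier limit theorem for functionals of Gaussian processes.
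\end{abstract}

\section{Introduction}

Let $B$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$. The fractional Ornstein--Uhlenbeck process is the continuous solution of
\begin{equation}\label{e.ou}
X_t=X_0-\theta\int_0^tX_s\,ds+\sigma B_t,\qquad t\ge0,
\end{equation}
where $X_0\in\R$, $\theta>0$ and $\sigma\ne0$ are constants. We study the fluctuations, as $T\to\infty$, of the least squares estimator
\begin{equation}\label{e.lse}
\hat\theta_T=-\frac{\int_0^TX_t\,dX_t}{\int_0^TX_t^2\,dt}
=\theta-\sigma\frac{\int_0^TX_t\,dB_t}{\int_0^TX_t^2\,dt},
\end{equation}
in which $dB_t$ stands for the divergence integral. The earlier work follows two lines.

\begin{description}
\item[(i)] Hu and Nualart \cite{hn} introduced $\hat\theta_T$ and showed that it is asymptotically normal for $H\in[\frac12,\frac34)$. Hu, Nualart and Zhou \cite{hnz} settled all the other values of $H$, which gives Theorem \ref{t.main} below. They write the numerator as a double Wiener integral with kernel $e^{-\theta|t-s|}$. The Gaussian limits come from the fourth moment theorem, and the Rosenblatt limit from a separate $L^2$ computation. Six lemmas on singular multiple integrals supply the estimates. Chen and Gu \cite{cg} later sharpened the asymptotics of the norm of this kernel.

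\item[(ii)] One can work instead with the integral of the squared process. Buchmann and Chan \cite{bc} studied integrated functionals of stationary Gaussian processes in the three regimes, with an application to the present model. They proved the borderline case by a multidimensional fourth moment theorem, the other two regimes being covered by theorems of Ben Hariz and Taqqu. Sottinen and Viitasaari \cite{sv} treated an ergodic-type estimator by a fourth moment bound; see \cite{do} for a recent use of this method. Balde, Belfadli and Es-Sebaiy \cite{bbe} and Chen and Li \cite{cl} obtained Berry--Esseen bounds for $\hat\theta_T$ in Gaussian regimes through the same quadratic functional.
\end{description}

The shortest route to the full theorem that we can assemble from this literature is the second one. It combines an It\^o formula, the covariance expansion of Cheridito, Kawaguchi and Maejima \cite{ckm}, a central and a noncentral limit theorem, and an identification of the constants. Our objective is a proof that imports none of these results and does not treat the regimes by different methods.

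Three observations achieve this. First, the limit law of a Gaussian quadratic functional depends only on the operator-norm limit of its covariance and on the limit of the Hilbert--Schmidt norm. Second, both limits follow from a bound and a limit for $t^{2-2H}r(t)$, where $r$ is the stationary covariance, and these take one application of dominated convergence. Third, the sums that \emph{define} the Rosenblatt variable are quadratic functionals of the same kind, so the non-Gaussian limit is identified without further computation.

Several ingredients are known, although we prove them here. Identity \eqref{e.ito} appears, in equivalent forms, in \cite{hn,hnz}, and we verify it by the $S$-transform method of Bender \cite{be}. The use of eigenvalues for quadratic functionals goes back at least to Rosenblatt \cite{ro}, and Proposition \ref{p.quad} is a variant of the description of limits in the second chaos by Nourdin and Poly \cite{np}. Its Gaussian case leads to the same criterion as in \cite{sv}. Formula \eqref{e.r} can be found in Garnier and S{\o}lna \cite{gs}, and its consequence \eqref{e.rasym} is the leading term of the expansion in \cite{ckm}. Our contribution is the single argument built from these pieces. It does not give rates of convergence.

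Section \ref{s.pre} fixes the definitions, Section \ref{s.quad} deals with quadratic functionals, and Section \ref{s.drift} proves the theorem. The Appendix computes the stationary covariance and the asymptotic variance. The letter $C$ denotes constants that do not depend on $t$, $T$, $n$ or $j$.

\section{Preliminaries}\label{s.pre}

We take $B=\{B_t,t\in\R\}$ to be two-sided and to generate the underlying $\sigma$-field. It is a continuous centered Gaussian process with $B_0=0$ and
\begin{equation}\label{e.inc}
2\,\E[(B_b-B_a)(B_d-B_c)]=|b-c|^{2H}+|a-d|^{2H}-|b-d|^{2H}-|a-c|^{2H}.
\end{equation}
Put $\alpha_H=H(2H-1)$. For $H>\frac12$ the expectation in \eqref{e.inc} equals $\alpha_H\int_a^b\int_c^d|s-t|^{2H-2}\,dt\,ds$. For an integrable random variable $F$ we write $\overline F=F-\E F$.

We next recall the divergence integral. For $Z$ in the Gaussian space spanned by $B$, set
\[
G_Z=\exp\big(Z-\tfrac12\E Z^2\big),\qquad m_Z(t)=\E[ZB_t].
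\]
The duality with the Malliavin derivative that defines the divergence reads, when tested on $G_Z$,
\begin{equation}\label{e.dual}
\E\Big[G_Z\int_0^Tu_t\,dB_t\Big]=\int_0^T\E[G_Zu_t]\,m_Z'(t)\,dt .
\end{equation}
Here $Z$ runs over a dense subspace on which $m_Z$ is absolutely continuous, for example the Wiener integrals of smooth functions with compact support. The corresponding $G_Z$ are total in $L^2(\Omega)$, so \eqref{e.dual} determines the integral. For small $H$ the integral in \eqref{e.lse} is the extended divergence of \cite{cn}. It is defined by the same relation, written for the Hermite polynomials of $Z$, that is, for the Taylor coefficients of $a\mapsto G_{aZ}$. We shall check \eqref{e.dual} for every $Z$ such that $m_Z$ is absolutely continuous, so both cases are covered.

For $H>\frac34$, the Rosenblatt random variable $R_1$, denoted $I_2(\delta_{0,1})$ in \cite[Section 2]{hnz}, is by definition the $L^2(\Omega)$ limit
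\begin{equation}\label{e.ros}
R_1=\lim_{n\to\infty}2^n\sum_{i=1}^{2^n}\overline{\big(B_{i2^{-n}}-B_{(i-1)2^{-n}}\big)^2}.
\end{equation}

Finally, we identify a kernel $k\in L^2([0,1]^2)$ with its integral operator on $L^2([0,1])$, whose norm satisfies $\|k\|_{\op}\le\|k\|_2$. If the operator is positive semidefinite, $\lambda_1(k)\ge\lambda_2(k)\ge\cdots$ are its positive eigenvalues, repeated according to multiplicity and followed by zeros if there are only finitely many. For two such kernels,
\begin{equation}\label{e.weyl}
\sum_j\lambda_j(k)^2=\|k\|_2^2,\qquad |\lambda_j(k)-\lambda_j(k')|\le\|k-k'\|_{\op}.
\end{equation}
The second relation is Weyl's inequality, an immediate consequence of the min-max principle. We also use Young's convolution inequality in the form
\begin{equation}\label{e.young}
\|k\|_{\op}\le\int_{-1}^1|\rho(x)|\,dx\qquad\text{if }k(s,t)=\rho(s-t).
\end{equation}

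\section{Asymptotic behavior of quadratic functionals}\label{s.quad}

For a measurable centered Gaussian process $U$ on $[0,1]$ with bounded covariance, put
\[
Q(U)=\int_0^1\overline{U_t^2}\,dt .
\]
Let $\psi(x)=x^2-ix-\frac12\log(1-2ix)$ for $x\in\R$, with the principal logarithm. If $N$ is standard normal, then $\E e^{ix(N^2-1)}=e^{-x^2+\psi(x)}$. Since $\psi(0)=0$ and $\psi'(x)=-4ix^2/(1-2ix)$, we have $|\psi(x)|\le\frac43|x|^3$.

\begin{pro}\label{p.quad}
Let $U^n$ be processes as above, with covariances $k_n$. Suppose that $\|k_n-k\|_{\op}\to0$ for some $k\in L^2([0,1]^2)$, and that $\|k_n\|_2^2\to v<\infty$. Then, for every $u\in\R$,
\[
\E e^{iuQ(U^n)}\longrightarrow\Phi_{k,v}(u):=\exp\Big(-vu^2+\sum_{j\ge1}\psi\big(u\lambda_j(k)\big)\Big).
\]
In particular, $Q(U^n)\law N(0,2v)$ if $k=0$.
\end{pro}

\begin{proof}
The coordinates of $U^n$ in an orthonormal basis of eigenvectors of $k_n$ are independent centered Gaussian variables, and their variances are the eigenvalues. Parseval's identity gives $Q(U^n)=\sum_j\lambda_j(k_n)(N_j^2-1)$ with independent standard normal $N_j$. Hence
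\[
\E e^{iuQ(U^n)}=\exp\Big(-\|k_n\|_2^2\,u^2+\sum_{j\ge1}\psi\big(u\lambda_j(k_n)\big)\Big).
\]
The limit $k$ is positive semidefinite, and \eqref{e.weyl} yields $\lambda_j(k_n)\to\lambda_j(k)$ and $j\lambda_j(k_n)^2\le\|k_n\|_2^2\le C$. So the $j$-th term of the series converges and is bounded by $C|u|^3j^{-3/2}$. Dominated convergence finishes the proof.
\end{proof}

\begin{co}\label{c.ros}
Let $H>\frac34$, $k(s,t)=\alpha_H|s-t|^{2H-2}$ and $v=\|k\|_2^2$. Then $\Phi_{k,v}$ is the characteristic function of $R_1$.
\end{co}

\begin{proof}
Let $U^n$ be the derivative of the piecewise linear interpolation of $B$ at the points $i2^{-n}$. Then $Q(U^n)$ is the $n$-th term of the sequence in \eqref{e.ros}. On each dyadic square of side $2^{-n}$, the covariance $k_n$ of $U^n$ equals the mean value of $k$. Since $k\in L^2([0,1]^2)$, these averages converge to $k$ in $L^2$, and Proposition \ref{p.quad} applies.
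\end{proof}

\section{Estimation of the drift}\label{s.drift}

We begin by removing the stochastic integral from \eqref{e.lse}.

\begin{lemma}\label{l.ito}
For every $H\in(0,1)$ and $T>0$,
\begin{equation}\label{e.ito}
\sigma\int_0^TX_t\,dB_t=\frac12\overline{X_T^2}+\theta\int_0^T\overline{X_t^2}\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Fix $Z$ with $m_Z$ absolutely continuous, and put $y(t)=\E[G_ZX_t]$ and $\mu(t)=\E X_t$. Under the probability $G_Z\,dP$, a variable $A$ that is jointly Gaussian with $Z$ keeps its variance, and its mean is shifted by $\E[AZ]$. Thus
\[
\E[G_ZB_t]=m_Z(t),\qquad \E\big[G_Z\overline{X_t^2}\big]=y(t)^2-\mu(t)^2 .
\]
Multiplying \eqref{e.ou} by $G_Z$ and taking expectations shows that $y$ is absolutely continuous, with $y(0)=X_0$ and $\sigma m_Z'=y'+\theta y$. Therefore
\[
\sigma\int_0^Ty(t)\,m_Z'(t)\,dt=\frac12\big(y(T)^2-X_0^2\big)+\theta\int_0^Ty(t)^2\,dt .
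\]
For $Z=0$ the left side vanishes and $y=\mu$. Subtracting this special case, we see that $\sigma\int_0^Ty\,m_Z'\,dt$ is the expectation of $G_Z$ times the right side of \eqref{e.ito}. This is \eqref{e.dual}.
\end{proof}

We can now prove the main result of \cite{hnz} (Theorem 5.2 in the arXiv version), here for an arbitrary initial value $X_0\in\R$.

\begin{theorem}\label{t.main}
The estimator \eqref{e.lse} has the following limits as $T\to\infty$.
\begin{enumerate}
\item[(i)] If $0<H<\frac34$, then $\sqrt T(\hat\theta_T-\theta)\law N(0,\theta\sigma_H^2)$, where
\begin{equation}\label{e.sigma}
\sigma_H^2=\begin{cases}
(4H-1)+\dfrac{2\Gamma(2-4H)\Gamma(4H)}{\Gamma(2H)\Gamma(1-2H)},&0<H<\frac12,\\[3mm]
(4H-1)\Big[1+\dfrac{\Gamma(3-4H)\Gamma(4H-1)}{\Gamma(2-2H)\Gamma(2H)}\Big],&\frac12\le H<\frac34.
\end{cases}
\end{equation}
\item[(ii)] If $H=\frac34$, then $\sqrt{T/\log T}\,(\hat\theta_T-\theta)\law N(0,4\theta/\pi)$.
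\item[(iii)] If $\frac34<H<1$, then $T^{2-2H}(\hat\theta_T-\theta)\law-\dfrac{\theta^{2H-1}}{H\Gamma(2H)}R_1$.
\end{enumerate}
\end{theorem}

\begin{rem}
The two expressions in \eqref{e.sigma} are one function. Lemma \ref{l.var} shows that $\sigma_H^2=(4H-1)\big(1-1/\cos(2\pi H)\big)$, with the limiting value $2/\pi$ at $H=\frac14$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $b_T$ denote the normalization $\sqrt T$, $\sqrt{T/\log T}$ or $T^{2-2H}$, according to the case, and assume $T\ge e$.

\medskip\noindent\textbf{Step 1: Reduction to a stationary process.}
The process $\sigma^{-1}\theta^HX_{t/\theta}$ solves \eqref{e.ou} with $\theta=\sigma=1$, driven by the fBm $\theta^HB_{t/\theta}$. If $\hat\theta^*$ is its estimator, \eqref{e.lse} and \eqref{e.ito} give $\hat\theta_T-\theta=\theta(\hat\theta^*_{\theta T}-1)$. The ratio $\theta b_T/b_{\theta T}$ tends to $\sqrt\theta$ in cases (i) and (ii), and equals $\theta^{2H-1}$ in case (iii). We may therefore assume $\theta=\sigma=1$.

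Define
\begin{equation}\label{e.Y}
Y_t=\int_0^\infty e^{-u}(B_t-B_{t-u})\,du=B_t-\int_{-\infty}^te^{s-t}B_s\,ds .
\end{equation}
The first expression shows that $Y$ is a stationary centered Gaussian process; we write $r(t)=\E[Y_tY_0]$. The second shows that $(B-Y)'=Y$, so $Y$ solves the same equation as $X$. Hence $X_t=Y_t+e^{-t}(X_0-Y_0)$, and consequently $\E X_t^2\le C$ and $\E|X_t^2-Y_t^2|\le Ce^{-t}$. Dividing the numerator and the denominator in \eqref{e.lse} by $T$ and using \eqref{e.ito}, we obtain
\begin{equation}\label{e.ratio}
\hat\theta_T-1=-\frac{S_T+\varepsilon_T}{r(0)+S_T+\varepsilon_T'},\qquad
S_T=\frac1T\int_0^T\overline{Y_t^2}\,dt,\qquad \E|\varepsilon_T|+\E|\varepsilon_T'|\le\frac CT .
\end{equation}
Since $b_T\to\infty$ and $b_T/T\to0$, Slutsky's lemma gives the implication
\begin{equation}\label{e.slutsky}
b_TS_T\law S\quad\Longrightarrow\quad b_T(\hat\theta_T-1)\law-S/r(0).
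\end{equation}
Now $b_TS_T=Q(U^T)$ for the process $U^T_t=\sqrt{b_T}\,Y_{Tt}$, whose covariance is
\[
k_T(s,t)=\rho_T(s-t),\qquad \rho_T(x)=b_T\,r(Tx).
\]
It remains to check the two hypotheses of Proposition \ref{p.quad} for $k_T$.

\medskip\noindent\textbf{Step 2: The operator limit.}
By Lemma \ref{l.cov}, $r(0)=H\Gamma(2H)$, and $t^{2-2H}r(t)$ is bounded on $(0,\infty)$ and tends to $\alpha_H$ at infinity. Put $\gamma=\min(\frac12,2-2H)$. As $r$ is even and bounded, $|r(t)|\le C|t|^{-\gamma}$. Also $b_T\le T^\gamma$, and $b_TT^{2H-2}\to0$ when $H\le\frac34$. Thus, for $x\neq0$,
\begin{equation}\label{e.dom}
|\rho_T(x)|\le C|x|^{-\gamma},\qquad
\rho_T(x)\to\rho(x):=\begin{cases}0,&H\le\frac34,\\ \alpha_H|x|^{2H-2},&H>\frac34.\end{cases}
\end{equation}
By dominated convergence, $\rho_T\to\rho$ in $L^1([-1,1])$. By \eqref{e.young}, $\|k_T-k\|_{\op}\to0$ with $k(s,t)=\rho(s-t)$.

\medskip\noindent\textbf{Step 3: The Hilbert--Schmidt norm and the limit law.}
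We have
\[
\|k_T\|_2^2=2\int_0^1(1-x)\rho_T(x)^2\,dx=\frac{2b_T^2}{T}\int_0^T\Big(1-\frac tT\Big)r(t)^2\,dt .
\]

If $H<\frac34$, then $b_T^2=T$ and $r\in L^2(\R)$, so $\|k_T\|_2^2\to v=\int_\R r^2$. Proposition \ref{p.quad} gives $b_TS_T\law N(0,2v)$, and $2v/r(0)^2=\sigma_H^2$ by Lemma \ref{l.var}.

If $H=\frac34$, then $b_T^2/T=1/\log T$ and $t\,r(t)^2\to\alpha_H^2=\frac9{64}$, so $\|k_T\|_2^2\to v=\frac9{32}$. Again $b_TS_T\law N(0,2v)$. Here $r(0)=\frac38\sqrt\pi$, so that $2v/r(0)^2=4/\pi$.

If $H>\frac34$, then $2\gamma<1$, and \eqref{e.dom} gives $\|k_T\|_2^2\to\|k\|_2^2$ by dominated convergence. Proposition \ref{p.quad} and Corollary \ref{c.ros} give $b_TS_T\law R_1$.

In each case the assertion follows from \eqref{e.slutsky}.
\end{proof}

The limit laws of the ergodic-type estimator of \cite{hn,hnz} come with no extra work.

\begin{co}\label{c.erg}
Let $\widetilde\theta_T=\big(\frac1{\sigma^2H\Gamma(2H)T}\int_0^TX_t^2\,dt\big)^{-1/(2H)}$. For every $H\in(0,1)$, the variable $2Hb_T(\widetilde\theta_T-\theta)$ has the same limit law as $b_T(\hat\theta_T-\theta)$.
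\end{co}

\begin{proof}
The scaling of Step 1 applies to $\widetilde\theta_T$ as well. For $\theta=\sigma=1$ we have $\widetilde\theta_T=\big(1+(S_T+\varepsilon_T')/r(0)\big)^{-1/(2H)}$, and the delta method gives $2Hb_T(\widetilde\theta_T-1)\law-S/r(0)$, with $S$ as in \eqref{e.slutsky}.
\end{proof}

At $H=\frac34$ the normalization for $\widetilde\theta_T$ is thus $\sqrt{T/\log T}$; it is printed as $\sqrt T/\log T$ in Theorem 5.4 of the arXiv version of \cite{hnz}.

\section{Appendix}

We prove the two facts about the covariance $r$ of the process \eqref{e.Y} that were used above. Let $L$ be a random variable with density $\frac12e^{-|x|}$. Then $\E L=0$, $\E L^2=2$ and $\E e^{i\xi L}=(1+\xi^2)^{-1}$.

\begin{lemma}\label{l.cov}
For every $H\in(0,1)$,
\begin{equation}\label{e.r}
r(t)=\tfrac12\big(\E|t+L|^{2H}-|t|^{2H}\big).
\end{equation}
In particular $r(0)=H\Gamma(2H)$, and
\begin{equation}\label{e.rasym}
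\sup_{t>0}t^{2-2H}|r(t)|<\infty,\qquad \lim_{t\to\infty}t^{2-2H}r(t)=\alpha_H .
\end{equation}
\end{lemma}

\begin{proof}
Let $V,W$ be independent exponential variables of mean one. By \eqref{e.Y} and \eqref{e.inc},
\[
2r(t)=\E|t+W|^{2H}+\E|t-V|^{2H}-|t|^{2H}-\E|t+W-V|^{2H}.
\]
The first two terms add up to $2\E|t+L|^{2H}$, and $W-V$ has the law of $L$. This proves \eqref{e.r}, and $r(0)=\frac12\Gamma(2H+1)$.

The function $g(x)=(|1+x|^{2H}-1-2Hx)/x^2$, with $g(0)=\alpha_H$, is continuous on $\R$. It vanishes at infinity because $2H<2$, so it is bounded. Since $\E L=0$, formula \eqref{e.r} can be written for $t>0$ as
\[
t^{2-2H}r(t)=\tfrac12\E\big[L^2g(L/t)\big].
\]
The right side is bounded by $\sup|g|$ and tends to $g(0)$ by dominated convergence.
\end{proof}

\begin{lemma}\label{l.var}
For $0<H<\frac34$, the constant \eqref{e.sigma} satisfies $\sigma_H^2=2\,r(0)^{-2}\int_\R r(t)^2\,dt$.
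\end{lemma}

\begin{proof}
By scaling, $|x|^{2H}=2c\int_\R(1-\cos x\xi)|\xi|^{-1-2H}d\xi$ for some $c>0$. Insert this in \eqref{e.r} and use $\E\cos((t+L)\xi)=\cos(t\xi)/(1+\xi^2)$. The result is
\[
r(t)=c\int_\R e^{it\xi}f(\xi)\,d\xi,\qquad f(\xi)=\frac{|\xi|^{1-2H}}{1+\xi^2}.
\]
Euler's integral $\int_\R|\xi|^{2a-1}(1+\xi^2)^{-a-b}d\xi=\Gamma(a)\Gamma(b)/\Gamma(a+b)$, valid for $a,b>0$, gives
\[
\int_\R f=\Gamma(1-H)\Gamma(H),\qquad \int_\R f^2=\Gamma\big(\tfrac32-2H\big)\Gamma\big(\tfrac12+2H\big).
\]
By Plancherel's theorem and the reflection formula $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$,
\begin{equation}\label{e.var}
\frac{2\int r^2}{r(0)^2}=\frac{4\pi\int f^2}{(\int f)^2}
=\frac4\pi\sin^2(\pi H)\,\Gamma\big(\tfrac32-2H\big)\Gamma\big(\tfrac12+2H\big).
\end{equation}
Suppose $H\ne\frac14,\frac12$. The product of Gamma functions in \eqref{e.var} equals $(\frac12-2H)\pi/\cos2\pi H$, so \eqref{e.var} equals $(4H-1)(1-1/\cos2\pi H)$. The reflection formula also gives
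\[
\frac{2\Gamma(2-4H)\Gamma(4H)}{\Gamma(2H)\Gamma(1-2H)}=\frac{1-4H}{\cos2\pi H},\qquad
\frac{\Gamma(3-4H)\Gamma(4H-1)}{\Gamma(2-2H)\Gamma(2H)}=-\frac1{\cos2\pi H},
\]
so \eqref{e.sigma} has the same value. Finally, \eqref{e.sigma} and \eqref{e.var} both equal $2/\pi$ at $H=\frac14$, and both equal $2$ at $H=\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbe} M. F. Balde, R. Belfadli and K. Es-Sebaiy. Kolmogorov bounds in the CLT of the LSE for Gaussian Ornstein Uhlenbeck processes. \emph{Stoch. Dyn.} 23 (2023).

\bibitem{be} C. Bender. An $S$-transform approach to integration with respect to a fractional Brownian motion. \emph{Bernoulli} 9 (2003), 955--983.

\bibitem{bc} B. Buchmann and N. H. Chan. Integrated functionals of normal and fractional processes. \emph{Ann. Appl. Probab.} 19 (2009), 49--70.

\bibitem{cg} Y. Chen and X. Gu. An improved Berry--Ess\'een bound of least squares estimation for fractional Ornstein--Uhlenbeck processes. arXiv:2210.00420.

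\bibitem{cl} Y. Chen and Y. Li. The properties of fractional Gaussian process and their applications. arXiv:2309.10415.

\bibitem{ckm} P. Cheridito, H. Kawaguchi and M. Maejima. Fractional Ornstein--Uhlenbeck processes. \emph{Electron. J. Probab.} 8 (2003), no. 3, 1--14.

\bibitem{cn} P. Cheridito and D. Nualart. Stochastic integral of divergence type with respect to fractional Brownian motion with Hurst parameter $H\in(0,\frac12)$. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 1049--1081.

\bibitem{do} S. Douissi. Berry--Ess\'een bounds for fractional Vasicek-type processes: continuous and high-frequency regimes. arXiv:2611.23985.

\bibitem{gs} J. Garnier and K. S{\o}lna. Option pricing under fast-varying and rough stochastic volatility. \emph{Ann. Finance} 14 (2018), 489--516.

\bibitem{hn} Y. Hu and D. Nualart. Parameter estimation for fractional Ornstein--Uhlenbeck processes. \emph{Statist. Probab. Lett.} 80 (2010), 1030--1038.

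\bibitem{hnz} Y. Hu, D. Nualart and H. Zhou. Parameter estimation for fractional Ornstein--Uhlenbeck processes of general Hurst parameter. \emph{Stat. Inference Stoch. Process.} 22 (2019), 111--142. arXiv:1703.09372.

\bibitem{np} I. Nourdin and G. Poly. Convergence in law in the second Wiener/Wigner chaos. \emph{Electron. Commun. Probab.} 17 (2012). arXiv:1205.2684.

\bibitem{ro} M. Rosenblatt. Independence and dependence. \emph{Proc. Fourth Berkeley Symp. Math. Statist. Probab.}, vol. II (1961), 431--443.

\bibitem{sv} T. Sottinen and L. Viitasaari. Parameter estimation for the Langevin equation with stationary-increment Gaussian noise. \emph{Stat. Inference Stoch. Process.} 21 (2018), 569--601.

\end{thebibliography}
\end{document}
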